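# Online Combinatorial Optimization with Optimal Regret and the Fewest Switches via Double Regularization

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, up to constant factors, the minimax regret of online combinatorial optimization for every budget on the number of switches. When actions are $m$-element subsets of $d$ coordinates, we attain the optimal regret $O(m\sqrt{T\log(ed/m)})$ while changing action only $O(\sqrt{mT\log(ed/m)})$ times, and we show that fewer switches do not suffice. Earlier algorithms for general action sets either lose a factor of at least $\sqrt m$ in regret or may switch in a constant fraction of the rounds.

Our algorithm regularizes twice. A regularizer on the $d$ marginals controls the regret, and the entropy of the distribution over actions controls the switches. We prove a meta-theorem showing that this works in general: *any* online problem with $M$ actions admits regret of the order of its sequential Rademacher complexity with $O(\sqrt{T\log M})$ switches.

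The same construction gives a replicable algorithm for stochastic combinatorial optimization whose sample complexity is nearly linear in $m$.

## 1 Introduction

In *online combinatorial optimization*, a learner repeatedly picks a path, a spanning tree, a matching or another discrete structure, and pays the total loss of its components. Changing the structure is often costly in itself. A new route reorders packets, and a new schedule interrupts production. The learner therefore has two aims: low regret and few switches.

With $M$ unstructured experts the aims are compatible, and regret and switches can both be $O(\sqrt{T\log M})$ [KV05, GVW10, DLN13]. With combinatorial actions, known methods meet one aim at the expense of the other. Algorithms with optimal regret work with fractional solutions and round them afresh in each round [KWK10, ABL14]. Algorithms that switch rarely have regret bounds that are worse by a factor polynomial in the size of an action [GVW10, DLN13]. This leaves the following question.

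> *How many switches are needed for optimal regret in online combinatorial optimization, and how does the regret grow when fewer are allowed?*

We answer both parts up to constant factors, in the switching-budget model of Altschuler and Talwar [AT18].

**Definition 1.1 (The game).** Let $A\subseteq\{0,1\}^d$ be a set of $M\ge2$ actions, each with at most $m\le d$ ones. An oblivious adversary fixes $\ell_1,\dots,\ell_T\in[0,1]^d$. In round $t$ the learner picks $a_t\in A$ and then sees $\ell_t$. Its *regret* is
$$\mathbb E\sum_{t\le T}\langle a_t,\ell_t\rangle-\min_{a\in A}\sum_{t\le T}\langle a,\ell_t\rangle .$$
A *switch* is a round $t\geq2$ with $a_t\ne a_{t-1}$. The learner has *budget* $S$ if it never makes more than $S$ switches.

Throughout, $\Lambda=\ln(ed/m)$, so that $\ln M\le m\Lambda$.

**Theorem 1.2 (Main Theorem; combination of Theorems 6.2 and 8.1).** *Let $d\ge2m$ and $1\le S\le T$. The minimax regret with budget $S$, for the worst action set $A$, is of order*
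$$
\begin{cases}
mT & S\le\Lambda,\\
mT\sqrt{\Lambda/S} & \Lambda\le S\le m\Lambda,\\
m^{3/2}\Lambda\,T/S & m\Lambda\le S\le\sqrt{m\Lambda T},\\
m\sqrt{T\Lambda} & S\ge\max\{m\Lambda,\sqrt{m\Lambda T}\}.
\end{cases}
$$
*The implied constants are absolute.*

The last line is the minimax regret with unlimited switching [KWK10, ABL14]. So about $\sqrt{m\Lambda T}$ switches are necessary and sufficient for optimal regret once $T\gg m\Lambda$. The upper bound is new even for $m=1$, where it removes the factor $\log T$ between the upper and lower bounds of [AT18] for experts with a budget.

Our algorithm runs in polynomial time whenever exponential weights over $A$ can be computed, as for spanning trees and for paths in acyclic graphs. We do not know whether a linear optimization oracle is enough. The budget holds with certainty, while the regret bounds hold in expectation.

**Beyond combinatorial actions.** The upper bound uses little about subsets. Let $A$ be any finite set, and let each loss be a function in a bounded class $\mathcal L\subseteq\mathbb R^A$. The *sequential Rademacher complexity* [RST10] is
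$$\mathfrak R_N=\sup\ \mathbb E\max_{a\in A}\sum_{t\le N}\epsilon_t\,\ell_t(a).$$
Here the $\epsilon_t$ are independent uniform signs, and the supremum is over all choices of $\ell_t\in\mathcal L$ as a function of $\epsilon_1,\dots,\epsilon_{t-1}$.

**Theorem 1.3 (Meta-Theorem).** *For every such problem with $M\ge 2$ actions and all $T,S\ge1$, there is a learner with budget $S$ and regret $O(\mathfrak R_N)$, where $N=\lceil T+T^2\ln M/S^2\rceil$. In particular, $\lceil\sqrt{T\ln M}\rceil$ switches suffice for regret $O(\mathfrak R_T)$.*

Suppose $\mathcal L$ is closed under negation up to additive constants, as linear losses from a symmetric set are. Then random signs force regret $\mathfrak R_T$ on every learner. For all such problems, Theorem 1.3 gives the minimax regret with only as many switches as $M$ unstructured experts need, even when that regret is far below the bound for $M$ experts.

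**Replicability.** Our analysis bounds how far the action distribution moves in relative entropy, which is stronger than a bound on switches. In Section 7 we use this to solve stochastic combinatorial optimization $\rho$-replicably, with expected excess loss $\alpha m$, from $O(m\Lambda^2/(\alpha^2\rho^2))$ samples.

### 1.1 Related Work

| Algorithm | Regret | Switches | Efficient given |
|---|---|---|---|
| Component Hedge [KWK10] | $m\sqrt{T\Lambda}$ | up to $T$ | linear optimization |
| Shrinking Dartboard [GVW10] | $m^{3/2}\sqrt{T\Lambda}$ | $\sqrt{mT\Lambda}$ in expectation | exponential weights |
| Random-walk perturbation [DLN13] | $\tilde O(m\sqrt{dT})$ | $\tilde O(m\sqrt T)$ in expectation | linear optimization |
| Theorem 1.2 | $m\sqrt{T\Lambda}$ | $\sqrt{mT\Lambda}$ always | exponential weights |

*Table 1: Guarantees for general action sets, with constants omitted. The third row is Theorem 2 of arXiv:1302.5797.*

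Low-switching algorithms for experts are due to Kalai and Vempala [KV05] and to Geulen, Vöcking and Winkler [GVW10]. Devroye, Lugosi and Neu [DLN13] studied the combinatorial problem. Sharper analyses of perturbed leaders bring the regret to $m^{3/2}\sqrt{T\log d}$ [NB13], still a factor $\sqrt m$ from optimal. Altschuler and Talwar [AT18] introduced budgets, found the experts trade-off up to logarithms, and gave high-probability guarantees that extend to combinatorial actions. Treating every action as an expert yields $m^2\Lambda T/S$ in the third regime of Theorem 1.2. The first two upper bounds there are standard, the second by batching [ADT12].

For convex losses on a convex domain, low-switching algorithms combine regularization with perturbation [SK21] or with log-concave sampling [AKST23]. These are the closest precedents for our use of two stabilizers. Their analyses use convexity of the domain, whereas our learner must play a member of an arbitrary finite set. The picture is different against adaptive adversaries [CYLK20] and under bandit feedback [DDKP14].

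Replicability was defined in [ILPS22]. For our problem, generic methods use a number of samples quadratic in $\ln M$ [BGH+23] or linear in $d$ [HIKLY24]. Feldman, Lyu and Talwar [FLT26] prove a lower bound of order $m\log^2(d/m)/\alpha^2$ for replicable top-$m$ selection. This has the same order as our upper bound, but their accuracy requirement is stricter, so we do not claim a match.

## 2 Techniques

**Two regularizers.** A learner playing from distributions $\pi_t$ can be made to switch with probability $\mathrm{TV}(\pi_t,\pi_{t+1})$. Its expected loss depends only on the marginal $q_t=\mathbb E_{a\sim\pi_t}a$. Regularizing $q_t$ gives optimal regret but says nothing about how $\pi_t$ moves. Regularizing $\pi_t$ by its entropy slows $\pi_t$, but lets $q_t$ overreact to each loss.

We use both regularizers, and weight the entropy so that it costs no more regret than the other one. Strong convexity then bounds the relative entropy between $\pi_t$ and $\pi_{t+1}$ by a multiple of $\langle q_t-q_{t+1},\ell_t\rangle$. This is the very quantity that the marginal regularizer keeps small. The resulting relative entropy is $O(\ln M/T)$ per round, so the switching probability is $O(\sqrt{\ln M/T})$.

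**A regularizer for every problem.** A general loss class has no marginals. We build a substitute from martingales in the simplex, following Pisier's renorming argument [Pis75] and its use in online learning by Srebro, Sridharan and Tewari [SST11]. An approximate midpoint inequality is all we need, and this avoids logarithmic losses.

**Hard budgets.** As in [AT18], we restart when an allowance of switches runs out. Each of our restarts uses a slower learner and half the allowance. Its regret grows by a factor of at most 4, and it is needed with probability at most $1/8$, so the expected costs form a geometric series.

**The lower bound.** One switch can change every coordinate, so the adversary should attack one degree of freedom at a time. We hide $\Theta(m\Lambda)$ independent bits in an action, in such a way that each bit has its own loss vector under which it is worth $\Theta(\sqrt m)$. The learner then faces $\Theta(m\Lambda)$ two-expert games that share one budget.

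## 3 Preliminaries

Write $\Delta(A)$ for the distributions on $A$, $H$ for entropy, and $J(\pi,\pi')=\mathrm{KL}(\pi\|\pi')+\mathrm{KL}(\pi'\|\pi)$. We use Pinsker's inequality $\mathrm{KL}\ge2\,\mathrm{TV}^2$. We also use
$$\mathrm{TV}(\pi,\pi')^2\le\|\sqrt\pi-\sqrt{\pi'}\|_2^2\le J(\pi,\pi')/4, \tag{1}$$
which follows from Cauchy–Schwarz and $(x-y)\ln(x/y)\ge4(\sqrt x-\sqrt y)^2$. A sum of $K$ independent uniform signs has expected absolute value at least $\sqrt{K/2}$.

We view losses as functions on $A$, with $\ell(a)=\langle a,\ell\rangle$ in the combinatorial case. Put $\langle\pi,\ell\rangle=\mathbb E_{a\sim\pi}\ell(a)$ and $L_t=\ell_1+\dots+\ell_t$.

**Definition 3.1 (Steady forecasters).** A *forecaster* is a deterministic rule that maps $\ell_1,\dots,\ell_{t-1}$ to $\pi_t\in\Delta(A)$. It is *$(N,R)$-steady* if, for every loss sequence and every $s\le N$,
$$\sum_{t\le s}\langle\pi_t,\ell_t\rangle-\min_aL_s(a)\le R\qquad\text{and}\qquad \mathrm{TV}(\pi_s,\pi_{s+1})\le2\sqrt{\ln M/N}.$$

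**Lazy sampling.** Given $a\sim\pi$, keep $a$ with probability $\min\{1,\pi'(a)/\pi(a)\}$. Otherwise draw from the distribution proportional to $(\pi'-\pi)_+$. The result has law $\pi'$ and differs from $a$ with probability $\mathrm{TV}(\pi,\pi')$. This is the usual maximal coupling, used for the same purpose in [SK21] and in related forms in [KV05, GVW10].

## 4 Meta-Theorem on Double Regularization

This section supplies the forecaster behind Theorem 1.3. The combinatorial results do not depend on it.

**Theorem 4.1.** *For every finite $A$ with $M\ge2$, every bounded $\mathcal L\subseteq\mathbb R^A$ and every integer $N\ge1$, there is an $(N,12\mathfrak R_N)$-steady forecaster.*

If $\mathfrak R_N=0$, every loss is constant on $A$ and there is nothing to prove. Otherwise put $c=\mathfrak R_N/N$ and $\tau=\mathfrak R_N/\ln M$.

A *splitting tree* for $\pi$ is a finite binary tree whose nodes carry distributions on $A$, with $\pi$ at the root. An internal node carrying $\nu$ has children carrying $\nu+\delta$ and $\nu-\delta$ for some vector $\delta$, and is also labeled with some $\ell\in\mathcal L$. Walk from the root to a leaf using independent uniform signs, and collect $\langle\delta,\ell\rangle-c$ at each internal node visited. Let $\psi(\pi)$ be the supremum, over splitting trees for $\pi$, of the expected amount collected.

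**Lemma 4.2 (Range and curvature).** *We have $0\le\psi\le\mathfrak R_N$. Moreover, for all $\pi,\pi'\in\Delta(A)$ and $\ell\in\mathcal L$,*
$$\psi\Big(\frac{\pi+\pi'}2\Big)\ge\frac{\psi(\pi)+\psi(\pi')}2+\frac{|\langle\pi-\pi',\ell\rangle|}2-c .$$

*Proof.* The one-node tree shows $\psi\ge0$. For the inequality, join near-optimal trees for $\pi$ and $\pi'$ under a new root. Label this root with $\ell$ and with $\delta=\pm(\pi-\pi')/2$, taking the sign that makes $\langle\delta,\ell\rangle\geq0$.

For the upper bound, consider $N$ consecutive steps of the walk from a node carrying $\nu_0$. If a leaf is reached early, pad the walk with $\delta_t=0$ and arbitrary labels. Both $\delta_t$ and $\ell_t$ are determined by the earlier signs, and $\nu_N=\nu_0+\sum_t\epsilon_t\delta_t$ is a distribution. All cross terms have mean zero, so
$$\mathbb E\sum_{t\le N}\langle\delta_t,\ell_t\rangle=\mathbb E\Big\langle\nu_N,\sum_{t\le N}\epsilon_t\ell_t\Big\rangle\le\mathfrak R_N .$$
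A walk of length $D$ enters $\lceil D/N\rceil$ such blocks. The expected amount collected is therefore at most $\mathfrak R_N(1+\mathbb ED/N)-c\,\mathbb ED=\mathfrak R_N$. ∎

### 4.1 Proof of Theorem 4.1

Define
$$F_t(\pi)=\langle\pi,L_{t-1}\rangle-\psi(\pi)-\tau H(\pi).$$
The forecaster outputs any $\pi_t$ with $F_t(\pi_t)\le\inf F_t+c$.

**Movement.** Write $\pi=\pi_t$, $\pi'=\pi_{t+1}$, $\bar\pi=(\pi+\pi')/2$ and $x=\langle\pi-\pi',\ell_t\rangle$. By Pinsker's inequality,
$$\gamma:=H(\bar\pi)-\frac{H(\pi)+H(\pi')}2=\frac{\mathrm{KL}(\pi\|\bar\pi)+\mathrm{KL}(\pi'\|\bar\pi)}2\ge\frac{\mathrm{TV}(\pi,\pi')^2}2 .$$
Lemma 4.2 gives
$$F_t(\pi)-c\le F_t(\bar\pi)\le\frac{F_t(\pi)+F_t(\pi')}2-\frac{|x|}2+c-\tau\gamma .$$
Hence $F_t(\pi')-F_t(\pi)\ge|x|+2\tau\gamma-4c$. The same argument gives this lower bound for $F_{t+1}(\pi)-F_{t+1}(\pi')$. The two differences sum to $x$, so
$$|x|+4\tau\gamma\le8c. \tag{2}$$
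In particular, $\mathrm{TV}(\pi,\pi')^2\le4c/\tau=4\ln M/N$.

**Regret.** We have
$$\langle\pi_{t+1},\ell_t\rangle=F_{t+1}(\pi_{t+1})-F_t(\pi_{t+1})\le F_{t+1}(\pi_{t+1})-F_t(\pi_t)+c .$$
Comparing with point masses gives $F_{s+1}(\pi_{s+1})\le\min_aL_s(a)+c$. Also $-F_1(\pi_1)\le2\mathfrak R_N$. Sum over $t\le s\le N$, and use (2) to replace $\pi_{t+1}$ by $\pi_t$. The regret is at most
$$2\mathfrak R_N+(s+1)c+8sc\le12\mathfrak R_N .\qquad∎$$

## 5 A Forecaster for Combinatorial Actions

In the setting of Definition 1.1 we can replace $\psi$ by an explicit function of the marginals.

**Theorem 5.1.** *For every integer $N\ge1$ there is an $(N,5m\sqrt{N\Lambda})$-steady forecaster.*

### 5.1 Algorithm

For a real parameter $N>0$, set
$$\mu=\frac md,\qquad\sigma=\sqrt{N/\Lambda},\qquad\tau=\frac{\sigma m\Lambda}{\ln M}\ge\sigma .$$
Let $q(\pi)=\mathbb E_{a\sim\pi}a$. We use a shifted form of the regularizer of Component Hedge [KWK10]:
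$$\phi(q)=\sum_{i\le d}\Big[(q_i+\mu)\ln(1+q_i/\mu)-q_i\Big].$$
For $L\in\mathbb R^d$, define
$$\pi_L=\operatorname*{arg\,min}_{\pi\in\Delta(A)}\ \langle q(\pi),L\rangle+\Psi(\pi),\qquad\text{where }\Psi(\pi)=\sigma\phi(q(\pi))-\tau H(\pi).$$
Because of the entropy term, the minimizer is unique and has full support. The forecaster outputs $\pi_t=\pi_{L_{t-1}}$.

Every marginal satisfies $q\in[0,1]^d$ and $\sum_i(q_i+\mu)\le2m$. Since $\ln(1+1/\mu)\le\Lambda$, we have $0\le\phi(q)\le2m\Lambda$. Therefore
$$\max\Psi-\min\Psi\le3\sigma m\Lambda=3m\sqrt{N\Lambda}. \tag{3}$$

### 5.2 Stability

**Lemma 5.2.** *If $\|L-L'\|_\infty\le1$, then*
$$\|q(\pi_L)-q(\pi_{L'})\|_1\le2m\sqrt{\Lambda/N}\qquad\text{and}\qquad J(\pi_L,\pi_{L'})\le\frac{\ln M}{2N}.$$

*Proof.* Let $q,q'$ be the two marginals and let $h=q'-q$. At each minimizer, the gradient of the objective is orthogonal to $\pi_{L'}-\pi_L$. Subtracting the two conditions gives
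$$\sigma\langle\nabla\phi(q')-\nabla\phi(q),h\rangle+\tau J(\pi_L,\pi_{L'})=\langle L-L',h\rangle\le\|h\|_1 .$$
By Cauchy–Schwarz,
$$\langle\nabla\phi(q')-\nabla\phi(q),h\rangle=\int_0^1\sum_i\frac{h_i^2}{q_i+uh_i+\mu}\,du\ge\frac{\|h\|_1^2}{2m}.$$
Thus $\tau J\le\|h\|_1-\sigma\|h\|_1^2/(2m)$. As $J\ge0$, this forces $\|h\|_1\le2m/\sigma$. Maximizing the right side over $\|h\|_1$ gives $J\le m/(2\sigma\tau)=\ln M/(2N)$. ∎

### 5.3 Proof of Theorem 5.1

Lemma 5.2 and (1) give $\mathrm{TV}(\pi_t,\pi_{t+1})\le\sqrt{\ln M/(8N)}$. The telescoping argument of Section 4.1, now with exact minimizers, gives
$$\sum_{t\le s}\langle q(\pi_{t+1}),\ell_t\rangle-\min_a\langle a,L_s\rangle\le\max\Psi-\min\Psi .$$
By Lemma 5.2, replacing $\pi_{t+1}$ by $\pi_t$ costs at most $2m\sqrt{\Lambda/N}$ per round. With (3) and $s\le N$, the total is at most $5m\sqrt{N\Lambda}$. ∎

### 5.4 Running Time

Suppose that for any $u\in\mathbb R^d$ we can sample from the distribution proportional to $e^{-\langle a,u\rangle}$ on $A$, and compute its normalizer and its mean. We count arithmetic operations and calls to this oracle.

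Let $\pi^p(a)\propto\exp(-\langle a,L+p\rangle/\tau)$. The optimality condition says that $\pi_L=\pi^{p^*}$, where $p^*=\sigma\nabla\phi(q(\pi_L))\in[0,\sigma\Lambda]^d$. So $p^*$ is a stationary point of the convex function
$$\Gamma(p)=\tau\ln\sum_{a\in A}e^{-\langle a,L+p\rangle/\tau}+\mu\sum_i\big(\sigma e^{p_i/\sigma}-p_i\big).$$
Its gradient, $\mu(e^{p/\sigma}-1)-q(\pi^p)$, takes one oracle call. On the box $[0,\sigma\Lambda]^d$, its Hessian lies between $(\mu/\sigma)I$ and $((m+e)/\sigma)I$. The condition number is therefore at most $4d$.

Projected gradient descent finds $p$ with $\|p-p^*\|_\infty\le\xi\tau/m$ in $O(d\log(d/\xi))$ steps. Then $\mathrm{TV}(\pi^p,\pi_L)=O(\xi)$. Taking $\xi$ to be a small multiple of $1/N$ leaves the forecaster $(N,6m\sqrt{N\Lambda})$-steady.

To sample from $(\pi'-\pi)_+$, draw $a\sim\pi'$ and accept with probability $(1-\pi(a)/\pi'(a))_+$. This takes $1/\mathrm{TV}(\pi,\pi')$ draws in expectation and is needed with probability $\mathrm{TV}(\pi,\pi')$. Lazy sampling thus costs $O(1)$ oracle calls per round in expectation.

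## 6 Enforcing the Budget

### 6.1 From Steady Forecasters to Hard Budgets

**Lemma 6.1.** *Suppose $\ell(a)-\ell(a')\le B$ for all losses and actions. Suppose that for each integer $N\ge1$ there is an $(N,R(N))$-steady forecaster, where $R(4N)\le4R(N)$ and $R(N)\ge B\sqrt N$. Then for all $T,S\ge1$ there is a learner with budget $S$ and regret $O(R(N))$, where $N=\lceil T+T^2\ln M/S^2\rceil$.*

*Proof.* The learner runs in phases $j=0,1,\dots$. Let
$$N_j=4^{j+7}N,\qquad s_j=T\sqrt{\ln M/N_j}\le2^{-j-7}S .$$
If $s_j<1$, phase $j$ keeps the current action until the game ends. (If $j=0$, it picks any action and keeps it.) Otherwise phase $j$ proceeds as follows.

1. Start a fresh $(N_j,R(N_j))$-steady forecaster, and cut the remaining rounds into epochs of length $\lceil\sqrt{N_j}\rceil$.
2. Generate a *proposed* action in each round. At the start of each epoch, draw it independently from the forecaster's distribution. Within an epoch, update it by lazy sampling.
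3. Count one for each epoch started, and one for each change of the proposal within an epoch. Play the proposals as long as the count is at most $40s_j$.
4. When the count exceeds $40s_j$, keep the current action until the epoch ends, and then begin phase $j+1$.

*Budget.* The number of switches is at most $\sum_j40s_j\le S$.

*Probability of reaching a phase.* Condition on everything before phase $j$, and suppose $s_j\ge1$. The adversary is oblivious, so the forecaster's distributions in this phase are now fixed. If the proposals ran to the end of the game, there would be at most $1+T/\sqrt{N_j}\le3s_j$ epochs. There would also be at most $2s_j$ changes within epochs, in expectation. By Markov's inequality, phase $j+1$ begins with conditional probability at most $1/8$. So phase $j$ is reached with probability at most $8^{-j}$.

*Regret in a phase.* Keep the same conditioning, and compare with the best action on the rounds of phase $j$.

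If $s_j<1$, then $T\le2\sqrt{N_j}$, so the regret is at most $BT\le2R(N_j)$.

Otherwise, whether an epoch belongs to the phase is decided by earlier epochs. That event is independent of the epoch's own proposals. Hence the expected loss of the proposals over the phase equals the expectation of $\sum_t\langle\pi_t,\ell_t\rangle$ over the phase. The phase has at most $T\le N_j$ rounds, so by steadiness the proposals have expected regret at most $R(N_j)$. The actions played differ from the proposals only in the last epoch, which costs at most $B\lceil\sqrt{N_j}\rceil\le2R(N_j)$.

*Total regret.* The overall regret is at most the sum of the regrets of the phases. Its expectation is therefore at most
$$\sum_j8^{-j}\cdot3R(N_j)\le3\cdot4^7R(N)\sum_j2^{-j}=O(R(N)).\qquad∎$$

### 6.2 Proofs of the Upper Bounds

*Proof of Theorem 1.3.* The sequence $\mathfrak R_N$ is nondecreasing and subadditive. Let $B=\sup(\ell(a)-\ell(a'))$, over all losses and actions. Using a single loss throughout and comparing two actions gives $\mathfrak R_N\ge\frac B2\sqrt{N/2}$. So $R(N)=12\mathfrak R_N$ meets the conditions of Lemma 6.1, and Theorem 4.1 supplies the forecasters. For $S\ge\sqrt{T\ln M}$ we have $N\le2T$, and hence $\mathfrak R_N\le2\mathfrak R_T$. ∎

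**Theorem 6.2.** *For every $A$ as in Definition 1.1 and $1\le S\le T$, there is a learner with budget $S$ whose regret is at most a constant times*
$$\min\Big\{mT,\ \ mT\sqrt{\Lambda/S},\ \ m\sqrt{T\Lambda}+\frac{mT\sqrt{\Lambda\ln M}}S\Big\}.$$

*Proof.* The first bound holds for any fixed action. The third follows from Theorem 5.1 and Lemma 6.1, with $B=m$ and $R(N)=5m\sqrt{N\Lambda}$.

For the second, group the rounds into at most $S$ batches of length at most $b=\lceil T/S\rceil$. Run the forecaster of Theorem 5.1 with $N=S$ on the batch sums divided by $b$, and draw one action per batch. The regret is at most $5bm\sqrt{S\Lambda}\le10mT\sqrt{\Lambda/S}$. ∎

Since $\ln M\le m\Lambda$, this gives all four upper bounds in Theorem 1.2.

## 7 Replicable Combinatorial Optimization

Now let $X_1,\dots,X_n\in[0,1]^d$ be i.i.d. with unknown mean $\theta$. An algorithm is *$\rho$-replicable* [ILPS22] if two runs on independent samples, using the same internal randomness, give the same output with probability at least $1-\rho$.

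We use *correlated sampling* [BGH+20]. With shared randomness, one can sample from every $\pi\in\Delta(A)$ so that the samples for $\pi$ and $\pi'$ differ with probability at most $2\,\mathrm{TV}(\pi,\pi')$.

**Theorem 7.1.** *Let $\alpha>0$, $0<\rho\le1/2$ and $n\ge13\Lambda\ln M/(\alpha^2\rho^2)$. There is a $\rho$-replicable algorithm whose output $\hat a\in A$ satisfies $\mathbb E\langle\hat a,\theta\rangle\le\min_a\langle a,\theta\rangle+\alpha m$.*

*Proof.* Take $N=n\ln M/(2\rho^2)\ge n$ and $L=\sum_iX_i$. Draw $\hat a\sim\pi_L$ by correlated sampling. Let $L'=\sum_iX_i'$ come from an independent sample, and let $L^{(i)}=L-X_i+X_i'$.

*Replicability.* Apply the Efron–Stein inequality to each coordinate of $\sqrt{\pi_L}$, and then use (1) and Lemma 5.2:
$$\mathbb E\|\sqrt{\pi_L}-\sqrt{\pi_{L'}}\|_2^2\le\sum_i\mathbb E\|\sqrt{\pi_L}-\sqrt{\pi_{L^{(i)}}}\|_2^2\le\frac{n\ln M}{8N}=\frac{\rho^2}4 .$$
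Hence $\mathbb E\,\mathrm{TV}(\pi_L,\pi_{L'})\le\rho/2$, and the two runs disagree with probability at most $\rho$.

*Accuracy.* We have $\mathbb E\langle q(\pi_L),\theta\rangle=\mathbb E\langle q(\pi_{L^{(i)}}),X_i\rangle$ for each $i$. By Lemma 5.2, this common value exceeds $\mathbb E\langle q(\pi_L),L\rangle/n$ by at most $2m\sqrt{\Lambda/N}$. By (3), $\langle q(\pi_L),L\rangle\le\min_a\langle a,L\rangle+3m\sqrt{N\Lambda}$. Also $\mathbb E\min_a\langle a,L\rangle\le n\min_a\langle a,\theta\rangle$. Since $N\ge n$, the excess loss is at most $5m\sqrt{N\Lambda}/n\le\alpha m$. ∎

## 8 Lower Bounds

**Theorem 8.1.** *Let $d\ge2m$ and $1\le S\le T$. There is an action set as in Definition 1.1 on which every learner with budget $S$ has worst-case regret at least a constant times*
$$\min\big\{mT,\ \ mT\sqrt{\Lambda/S},\ \ m\sqrt{T\Lambda}+m^{3/2}\Lambda T/S\big\}.$$

This minimum has the order stated in Theorem 1.2. We first analyze a game with hidden bits, and then construct action sets that contain it.

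### 8.1 A Game with Hidden Bits

Say that $A=\{a_b:b\in\{\pm1\}^n\}$ *hides $n$ bits at scale $w$* if every $a_b$ has exactly $m$ ones, and there are $z_1,\dots,z_n\in[-1,1]^d$ such that
$$b_i\langle a_b,z_i\rangle\in[w,3w]\qquad\text{for all $b$ and $i$.}$$

**Lemma 8.2.** *If $A$ hides $n\le T$ bits at scale $w$, then every learner with budget $S$ has worst-case regret at least*
$$\max\Big\{\frac{w\sqrt{nT}}5,\ \ \frac{wT}{12(1+18S/n)}\Big\}.$$

*Proof.* We use random signs that are constant on blocks, as in lower bounds for experts [GVW10, AT18]. Fix positive integers $K,h$ with $nKh\le T$. Give each index $i$ a total of $K$ blocks of $h$ consecutive rounds. In each block belonging to $i$, draw a fresh uniform sign $\epsilon$ and use the loss $(\mathbf 1-\epsilon z_i)/2$ in every round. Leftover rounds have zero loss. In such a block, action $a$ loses $m/2$ minus a *gain* of $\epsilon\langle a,z_i\rangle/2$ per round.

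In hindsight, choose each $b_i$ to be the sign of the sum of the $K$ signs for index $i$. The action $a_b$ has expected total gain at least
$$\frac w2\,hn\sqrt{K/2}\ge\frac{whn\sqrt K}3 .$$

The learner's first action in a block is independent of that block's sign. Keeping this action for the whole block would gain zero in expectation. Departing from it adds at most $3w(h-1)$, and this happens in at most $S$ blocks. Averaged over the signs, the regret is therefore at least
$$w\Big(\frac{hn\sqrt K}3-3(h-1)S\Big). \tag{4}$$

Taking $h=1$ and $K=\lfloor T/n\rfloor\ge T/(2n)$ gives the first bound.

For the second, take $K=\lceil(18S/n)^2\rceil$, so that $18S/n\le\sqrt K\le1+18S/n$. If $nK>T$, then $T/\sqrt K<\sqrt{nT}$, and the first bound implies the second. Otherwise take $h=\lfloor T/(nK)\rfloor\ge T/(2nK)$. Then (4) is at least $whn\sqrt K/6\ge wT/(12\sqrt K)$. ∎

### 8.2 Hiding Many Bits

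We use two standard facts. The first is a form of Kashin's theorem, proved in Appendix A for completeness. The second combines Spencer's theorem [Spe85] with the rounding lemma of Lovász, Spencer and Vesztergombi [LSV86].

**Fact 8.3.** *There is an absolute constant $c_1\in(0,1]$ such that, whenever $1\le r\le c_1m$, some $G\in\{\pm1\}^{r\times m}$ satisfies $\|G^\top u\|_1\ge c_1m\|u\|_2$ for all $u\in\mathbb R^r$.*

**Fact 8.4.** *There is an absolute constant $C_1\ge1$ such that for all $G\in\{\pm1\}^{r\times m}$ and $y\in[-1,1]^m$, some $x\in\{\pm1\}^m$ satisfies $\|G(x-y)\|_\infty\le C_1\sqrt r$.*

Put $c_0=c_1/(2C_1)$, and define
$$r_{\max}=\max\{1,\lfloor c_0m\rfloor\},\qquad k_{\max}=\lfloor\log_2(d/m)\rfloor .$$
Then $r_{\max}=\Theta(m)$. Since $d\ge2m$, also $k_{\max}=\Theta(\Lambda)$.

**Lemma 8.5.** *For all integers $1\le r\le r_{\max}$ and $1\le k\le k_{\max}$, some $A\subseteq\{0,1\}^d$ hides $rk$ bits at a scale $w\ge c_0m/\sqrt r$.*

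*Proof.* We first find a matrix $G\in\{\pm1\}^{r\times m}$ and a scale $w$ such that every $v\in\{\pm1\}^r$ has a vector $x^v\in\{\pm1\}^m$ with
$$v_i(Gx^v)_i\in[w,3w]\qquad\text{for all }i\le r. \tag{5}$$

For $r=1$, take the all-ones row, $x^v=v\mathbf 1$ and $w=m$.

For $r\ge2$ we have $r\le c_0m$. Take $G$ from Fact 8.3 and set $w=c_1m/(2\sqrt r)$. The convex set $G[-1,1]^m$ has support function $u\mapsto\|G^\top u\|_1$, so it contains the Euclidean ball of radius $c_1m$. In particular, $2wv=Gy$ for some $y\in[-1,1]^m$. Rounding $y$ by Fact 8.4 changes each entry of $Gy$ by at most $C_1\sqrt r\le w$. This gives (5).

Now index $m2^k\le d$ of the coordinates by pairs $(j,y)\in[m]\times\{\pm1\}^k$, and leave the others unused. For $b=(b^1,\dots,b^k)\in(\{\pm1\}^r)^k$, let $a_b$ be the indicator of the $m$ coordinates
$$\big(j,\ (x_j^{b^1},\dots,x_j^{b^k})\big),\qquad j\in[m].$$
For $i\le r$ and $u\le k$, define $z_{i,u}(j,y)=G_{ij}\,y_u$, and set $z_{i,u}$ to zero on unused coordinates. Then $\langle a_b,z_{i,u}\rangle=(Gx^{b^u})_i$, and (5) completes the proof. ∎

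### 8.3 Proof of Theorem 8.1

We apply Lemmas 8.5 and 8.2 with $n=rk$. In each case below, $n\le S\le T$.

- **$S<k_{\max}$.** Take $r=1$ and $k=S$. Then $n=S$ and $w=\Omega(m)$, so the regret is $\Omega(mT)$.
- **$k_{\max}\le S\le k_{\max}r_{\max}$.** Take $k=k_{\max}$ and $r=\lfloor S/k\rfloor$. Then $n\ge S/2$, so the regret is $\Omega(wT)=\Omega(mT\sqrt{\Lambda/S})$.
- **$S>k_{\max}r_{\max}$.** Take $k=k_{\max}$ and $r=r_{\max}$. Then $n=\Theta(m\Lambda)$ and $w=\Omega(\sqrt m)$. The regret is
$$\Omega\big(w\sqrt{nT}+wnT/S\big)=\Omega\big(m\sqrt{T\Lambda}+m^{3/2}\Lambda T/S\big).$$

In each case the regret is at least a constant times one of the three terms in the minimum. ∎

## A Deferred Proofs

*Proof of Fact 8.3.* Choose the entries of $G$ independently and uniformly, and let $f(u)=\|G^\top u\|_1/m$. For a fixed unit vector $u$, this is an average of $m$ independent $O(1)$-sub-Gaussian variables with mean in $[1/\sqrt2,1]$. So $f(u)\in[0.6,1.1]$ except with probability $2e^{-\Omega(m)}$.

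The unit sphere in $\mathbb R^r$ has a $1/10$-net of size at most $21^r$. If $1\le r\le c_1m$ and $c_1\le0.4$ is small enough, a union bound gives a matrix $G$ for which $f\in[0.6,1.1]$ on the whole net. Since $f$ is a seminorm, its maximum on the sphere is at most $1.1/0.9$. Its minimum on the sphere is then at least $0.6-0.1\cdot1.1/0.9>0.4\ge c_1$. ∎
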